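\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\xv}{\mathsf{x}}

\begin{document}

\title[Tunneling between Aharonov--Bohm wells]{A short proof of the tunneling formula for two Aharonov--Bohm wells}
\author{Claude}
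\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Helffer--Kachmar formula for the eigenvalue splitting between two radial wells, each carrying an Aharonov--Bohm pole. The single well ground state is compared directly with the leading WKB term, and the interaction between the wells is computed exactly. The same argument covers half-integer flux, where it shows that the four lowest eigenvalues are simple in the semi-classical limit.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

The two lowest eigenvalues of a semi-classical Schr\"odinger operator with two identical wells are exponentially close. Without magnetic field, their distance was determined in \cite{Ha,HSj,Si2}. For compactly supported radial wells in a constant magnetic field, it was estimated with increasing accuracy in \cite{FSW,HK0,Mo}.

Helffer and Kachmar \cite{HK} placed an Aharonov--Bohm pole \cite{AB} at the bottom of each well, and found that the flux changes the power of $h$ in front of the exponential. Their proof, the only one known to us, expands the single well eigenvalue and a singular WKB solution to all orders. It then uses Agmon estimates, a refined pointwise decay estimate, an abstract reduction theorem from \cite{HKS}, and the asymptotics of a magnetic boundary integral.

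We replace these steps with two observations. The first is that the Wronskian of the ground state with the \emph{leading} WKB term has a derivative that is controlled by an exact derivative. One integration then gives the asymptotics of the ground state, with no prior decay estimate. The second is that, between the wells, the quasi-modes are explicit superpositions of plane waves, so that Parseval's formula gives their interaction in closed form. No result of \cite{HK} is used. Apart from basic spectral theory, we need only the spectrum of the radial harmonic oscillator and two classical formulas for Bessel functions.

\subsection{The Aharonov--Bohm potential}

The vector potential with flux $\alpha>0$ and pole $0$ is $\alpha\Fb$, where
\[
\Fb(\xv)=|\xv|^{-2}(-x_2,x_1),\qquad \xv=(x_1,x_2)\in\R^2\setminus\{0\}.
\]
Locally, $\Fb$ is the gradient of the polar angle. As in \cite{HK}, the parameter $h$ varies in one of the sets
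\[
\cJ_\alpha(e_0)=\{h>0\colon \operatorname{dist}(\alpha/h,\Z)=e_0\},\qquad 0\le e_0\le\tfrac12 .
\]

\subsection{One potential well}

Let $\xv\mapsto v(|\xv|)$ be a smooth real function on $\R^2$ such that, for some $\sigma>0$,
\begin{equation}\label{eq:v}
\operatorname{supp}v\subset[0,\sigma],\qquad v(r)>v(0)\ \text{ for all } r>0,\qquad v''(0)>0 .
\end{equation}
In particular $v(0)<0$. On the angular mode $\ee^{\ii m\theta}$, the operator $(-\ii h\nabla-\alpha\Fb)^2+v(|\xv|)$ acts as
\[
\sT_\nu=-h^2\Bigl(\partial_r^2+\frac1r\partial_r-\frac{\nu^2}{r^2}\Bigr)+v(r),
\]
with $\nu=|m-\alpha/h|$. For every $\nu\ge0$, we realize $\sT_\nu$ in $L^2(\R_+,r\dd r)$ as the Friedrichs extension from $C_c^\infty(\R_+)$, where $\R_+=(0,\infty)$. The min-max values of an operator are denoted by $\lambda_j(\cdot)$. Put
\begin{gather*}
\omega=\sqrt{v''(0)/2},\qquad E(\nu)=v(0)+2\omega(1+\nu)h,\\
d(r)=\int_0^r\sqrt{v(\rho)-v(0)}\dd\rho,\qquad
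p_\nu=\frac{d''+(1+2\nu)d'/r-2\omega(1+\nu)}{2d'} .
\end{gather*}
The leading WKB term is
\begin{equation}\label{eq:w}
\begin{gathered}
w_\nu(r)=h^{-\frac{1+\nu}2}\,r^\nu a_\nu(r)\,\ee^{-d(r)/h},\\
a_\nu(r)=\Bigl(\frac{2\omega^{1+\nu}}{\Gamma(1+\nu)}\Bigr)^{1/2}\exp\Bigl(-\int_0^rp_\nu(\rho)\dd\rho\Bigr).
\end{gathered}
\end{equation}
The following statement is the radial form of \cite[Theorem~1.1]{HK}.

\begin{theorem}\label{thm:sw}
For small $h$, $\lambda_1(\sT_\nu)=E(\nu)+\cO(h^2)$ is a simple eigenvalue. It has a real normalized eigenfunction $\psi$ such that
\[
\psi=\bigl(1+\cO(h)\bigr)w_\nu\quad\text{locally uniformly on }\R_+ .
\]
These statements are uniform with respect to $\nu\in[0,\frac32]$.
\end{theorem}

\subsection{Two potential wells and tunneling}

Let $L>2\sigma$, $\xv_\ell=(-L/2,0)$ and $\xv_r=(L/2,0)$. We set
\[
V(\xv)=v(|\xv-\xv_\ell|)+v(|\xv-\xv_r|),\qquad
\Ab(\xv)=\alpha\Fb(\xv-\xv_\ell)+\alpha\Fb(\xv-\xv_r),
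\]
and realize
\[
\sH=(-\ii h\nabla-\Ab)^2+V
\]
in $L^2(\R^2)$ as the Friedrichs extension from $C_c^\infty(\R^2\setminus\{\xv_\ell,\xv_r\})$. The tunneling formula involves the Agmon distance $S=2d(L/2)$ and the positive constant
\begin{equation}\label{eq:C}
C(L,v,\nu)=\frac{2}{\sqrt\pi}\,|v(0)|^{\frac14}\,(L/2)^{2\nu+\frac12}\,a_\nu(L/2)^2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $L>2\sigma$, $\alpha>0$ and $0\le e_0<\frac12$. As $h\to0$ in $\cJ_\alpha(e_0)$,
\[
\lambda_2(\sH)-\lambda_1(\sH)=C(L,v,e_0)\bigl(1+\cO(h)\bigr)\,h^{\frac12-e_0}\,\ee^{-S/h}.
\]
For every $\delta_0<\frac12$, the remainder is uniform with respect to $e_0\in[0,\delta_0]$.
\end{theorem}

\begin{remark}\label{rem:main}~
\begin{enumerate}[i)]
\item This is \cite[Theorem~1.2]{HK}, with $o(1)$ improved to $\cO(h)$.
\item The constant displayed in \cite[Remark~1.3]{HK} is $2|v(0)|^{-1/2}$ times \eqref{eq:C}, and needs to be corrected. The factor $2$ comes from normalizing the angular modes by $\pi^{-1/2}$ instead of $(2\pi)^{-1/2}$. The power of $|v(0)|$ can be checked by scaling. Replacing $(h,\alpha,v)$ by $(th,t\alpha,t^2v)$ multiplies $\sH$ by $t^2$, which forces $C(L,t^2v,e_0)=t^{3/2+e_0}C(L,v,e_0)$, in agreement with \eqref{eq:C}.
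\item For fixed $e_0\in(0,\frac12)$, the proof also gives the splitting of the next pair, considered in the same remark of \cite{HK}:
\begin{equation}\label{eq:excited}
\lambda_4(\sH)-\lambda_3(\sH)=C(L,v,1-e_0)\bigl(1+\cO(h)\bigr)h^{e_0-\frac12}\ee^{-S/h}.
\end{equation}
\end{enumerate}
\end{remark}

At half-integer flux each well has two ground states, and four eigenvalues are exponentially close.

\begin{theorem}\label{thm:half}
Let $L>2\sigma$, $\alpha>0$ and $D=C(L,v,\frac12)\,\ee^{-S/h}$. As $h\to0$ in $\cJ_\alpha(\frac12)$,
\begin{align*}
\lambda_2(\sH)-\lambda_1(\sH)&=\bigl(1+\cO(h)\bigr)D,\\
\lambda_3(\sH)-\lambda_2(\sH)&=\bigl(1+\cO(h)\bigr)\frac{hD}{2L|v(0)|^{1/2}},\\
\lambda_4(\sH)-\lambda_3(\sH)&=\bigl(1+\cO(h)\bigr)D,\\
\lambda_5(\sH)-\lambda_4(\sH)&=2\omega h+o(h).
\end{align*}
\end{theorem}

In \cite[Theorem~1.4]{HK} the second difference is only shown to be $o(D)$, and whether it can vanish is left open. The last line corrects the lower bound $3\omega h+o(h)$ stated there.

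\subsection{Earlier methods}

Several of our ingredients are borrowed. The localization in Lemma~\ref{lem:gap} is that of Simon \cite{Si1}, and the projection of quasi-modes in Proposition~\ref{prop:red} is that of Helffer and Sj\"ostrand \cite{HSj}. A Wronskian already appears in \cite{HK}, following Martinez and Rouleux \cite{MR}, but it is formed there with a WKB solution of high order. For linear wells in one dimension, a leading order Ansatz is shown to suffice in \cite{GMR}, by means of sharp Agmon estimates. Solving the radial equation by special functions outside the well is an idea used in \cite{FSW}, and Morin \cite{Mo} fixes the resulting coefficient at the midpoint between the wells, as we do. At zero flux, the formula of Lemma~\ref{lem:int} is familiar from the coupling of parallel optical fibers \cite{Sn}.

\subsection{Organization}

Section~\ref{sec:gap} gives rough lower bounds for the eigenvalues, and Section~\ref{sec:radial} proves Theorem~\ref{thm:sw}. The quasi-modes of $\sH$ are defined in Section~\ref{sec:qm}. In Section~\ref{sec:int} we compute their interaction and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:half} is proved in Section~\ref{sec:half}. Throughout, $h$ is small. Unless otherwise stated, estimates are uniform with respect to $\nu\in[0,\frac32]$ and to the flux.

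\section{Comparison with the harmonic potential}\label{sec:gap}

Let $\beta>0$. If $v$ is replaced by $\beta^2r^2$, then $\sT_\nu$ has the complete system of Laguerre eigenfunctions $r^\nu\ee^{-\beta r^2/2h}L_j^{(\nu)}(\beta r^2/h)$, with the simple eigenvalues
\begin{equation}\label{eq:osc}
2\beta h(1+\nu+2j),\qquad j=0,1,2,\dots
\end{equation}
This classical fact is recalled, for instance, in \cite[\S1.3 and \S2.1]{HKN}. By separation of variables, the three lowest eigenvalues of the planar oscillator $(-\ii h\nabla-\alpha\Fb)^2+\beta^2|\xv|^2$, for $h\in\cJ_\alpha(e_0)$, are $2\beta h(1+\nu_n)$ with
\[
\nu_1=e_0,\qquad \nu_2=1-e_0,\qquad \nu_3=1+e_0 .
\]

\begin{lemma}\label{lem:gap}
We have $\lambda_2(\sT_\nu)\ge E(\nu+2)-o(h)$ and, for $h\in\cJ_\alpha(e_0)$,
\[
\lambda_3(\sH)\ge E(1-e_0)-o(h),\qquad \lambda_5(\sH)\ge E(1+e_0)-o(h).
\]
\end{lemma}

\begin{proof}
Fix $\beta\in(0,\omega)$, and then $r_0\in(0,\sigma)$ such that $v(r)\ge v(0)+\beta^2r^2$ on $[0,r_0]$. Take a smooth partition $\zeta_\ell^2+\zeta_r^2+\zeta_0^2=1$, independent of $h$, where $\zeta_\ell$ and $\zeta_r$ are supported in the discs of radius $r_0$ about $\xv_\ell$ and $\xv_r$ and equal $1$ near the centers. The quadratic form $Q$ of $\sH$ satisfies the localization identity
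\[
Q(u)=\sum_jQ(\zeta_ju)-h^2\sum_j\bigl\||\nabla\zeta_j|\,u\bigr\|^2 .
\]
On $\operatorname{supp}\zeta_0$, the function $V-v(0)$ has a positive lower bound. On each disc, a change of gauge removes the potential of the other pole. Let $n\in\{1,2\}$, and require that $\zeta_\ell u$ and $\zeta_ru$, in these gauges, be orthogonal to the first $n$ eigenfunctions of the oscillators centered at $\xv_\ell$ and $\xv_r$ respectively. Under these $2n$ linear conditions, and for small $h$,
\[
Q(u)\ge\bigl(v(0)+2\beta h(1+\nu_{n+1})-C_\beta h^2\bigr)\|u\|^2 .
\]
The min-max principle gives the same lower bound for $\lambda_{2n+1}(\sH)$, and $\beta$ is arbitrarily close to $\omega$. For $\sT_\nu$, the same argument applies with a partition into two functions of $r$, one linear condition, and \eqref{eq:osc} with $j=1$.
\end{proof}

\section{Study of the radial operator}\label{sec:radial}

In this section we omit the index $\nu$ from $\sT_\nu$, $w_\nu$ and $p_\nu$. Norms are taken in $L^2(\R_+,r\dd r)$.

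\subsection{The leading WKB term}

By \eqref{eq:v}, $(v(r)-v(0))/r^2$ extends to a smooth, even and positive function on $\R$. Hence $d'$ extends to a smooth odd function, with $d''(0)=\omega$, and $d'(r)$ is comparable to $\min(r,1)$ on $\R_+$. The numerator of $p$ is smooth and even and vanishes at $0$, so $p$ is smooth and odd. For $r\ge\sigma$, $p$ is an affine function of $1/r$. It follows that
\[
q:=p'+(1+2\nu)p/r-p^2
\]
is smooth and bounded on $[0,\infty)$, and that
\begin{equation}\label{eq:pq}
|p|+|q-q(0)|=\cO(d')\quad\text{on }\R_+ .
\end{equation}

Up to a constant factor, $w=r^\nu\ee^{-\Phi}$ with $\Phi=d/h+\int_0^rp$. The definitions of $d$ and $p$ therefore give
\begin{equation}\label{eq:Tw}
\frac{\sT w}{w}=v+h^2\Bigl(\Phi''+\frac{1+2\nu}{r}\Phi'-\Phi'^2\Bigr)=E(\nu)+h^2q .
\end{equation}
The function $w$ is bounded, and $w$, $w'$, $\nu w/r$ are square integrable. Cutting off near infinity, and logarithmically near $0$, shows that $w$ is in the form domain of $\sT$. By \eqref{eq:Tw}, it is in the domain of $\sT$.

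In the variable $t=r/\sqrt h$, we have
\[
w^2\,r\dd r=\frac{2\omega^{1+\nu}}{\Gamma(1+\nu)}\,t^{1+2\nu}\ee^{-2\Phi}\dd t,\qquad
2\Phi=\omega t^2+\cO\bigl(h(t^2+t^4)\bigr),
\]
and $2\Phi\ge d/h\ge b\min(t,t^2)$ for some constant $b>0$. Consequently,
\begin{equation}\label{eq:norm}
\|w\|=1+\cO(h),\qquad \|d'w\|=\cO(\sqrt h),\qquad
\int_{M\sqrt h}^{2M\sqrt h}w^2\,r\dd r\ge b_M>0,
\end{equation}
where $M>0$ is arbitrary but fixed, and $b_M$ does not depend on $h$.

\subsection{The ground state energy}

Let $\mu=E(\nu)+h^2q(0)$. By \eqref{eq:pq}--\eqref{eq:norm}, $\|(\sT-\mu)w\|=\cO(h^{5/2})$, while $\lambda_2(\sT)\ge\mu+\omega h$ by Lemma~\ref{lem:gap}. The spectral theorem shows that $\lambda:=\lambda_1(\sT)$ is a simple eigenvalue, with a real normalized eigenfunction $\psi$, and that after a choice of sign
\begin{equation}\label{eq:L2}
\lambda=\mu+\cO(h^{5/2}),\qquad \|\psi-w\|=\cO(h).
\end{equation}

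\subsection{The ground state outside the well}

For $r\ge\sigma$, the equation $\sT\psi=\lambda\psi$ is the modified Bessel equation. Since $\psi$ is square integrable,
\begin{equation}\label{eq:ext}
\psi(r)=c\,K_\nu(kr)\quad(r\ge\sigma),\qquad
k=\frac{\sqrt{-\lambda}}{h}=\frac{|v(0)|^{1/2}}{h}\bigl(1+\cO(h)\bigr).
\end{equation}
The real number $c=c(h,\nu)$ is non-zero, by uniqueness for the Cauchy problem. We use the following formulas \cite[\S10.32(i) and \S10.40]{DLMF}, where $\gamma\in\R$ and $z>0$:
\begin{gather}
K_\gamma(z)=K_{-\gamma}(z)=\frac12\int_\R\ee^{-z\cosh t+\gamma t}\dd t,\label{eq:Kint}\\
K_\gamma(z)=\sqrt{\frac{\pi}{2z}}\,\ee^{-z}\Bigl(1+\frac{4\gamma^2-1}{8z}+\cO(z^{-2})\Bigr)\quad(z\to+\infty).\label{eq:Kas}
\end{gather}
The expansion is uniform for bounded $\gamma$, and so is the relation $K_\gamma'\sim-K_\gamma$.

\subsection{Approximation of the ground state}

\begin{proof}[Proof of Theorem~\ref{thm:sw}]
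In view of \eqref{eq:L2}, only the pointwise estimate remains to be proved. We have
\[
v-\lambda=d'^2+\cO(h),\qquad
-\frac{(rw)'}{rw}=\frac{d'}h+p-\frac{1+\nu}r ,
\]
and $d'$ is comparable to $\min(r,1)$. By \eqref{eq:pq}, we can thus fix $M$ so large that, on $I=[M\sqrt h,\infty)$,
\begin{equation}\label{eq:I}
v>\lambda,\qquad d'\ge\sqrt h,\qquad d'\,rw\le-2h\,(rw)' .
\end{equation}
On $I$, the eigenvalue equation gives
\[
h^2(r\psi\psi')'=r\Bigl(h^2\psi'^2+\bigl(h^2\nu^2r^{-2}+v-\lambda\bigr)\psi^2\Bigr)>0,
\]
and $r\psi\psi'\to0$ at infinity by \eqref{eq:ext}. Thus $\psi\psi'<0$, and $|\psi|$ is positive and decreasing on $I$.

The Wronskian $W=r(\psi'w-\psi w')$ also tends to $0$ at infinity. By \eqref{eq:Tw} and \eqref{eq:L2},
\[
W'=h^{-2}\,r\psi\,(\sT-\lambda)w=\bigl(q-q(0)+\cO(\sqrt h)\bigr)\,r\psi w .
\]
Hence \eqref{eq:pq} and \eqref{eq:I} give $|W'|\le-C_1h\,|\psi|\,(rw)'$ on $I$, for some constant $C_1$. We integrate from $r$ to infinity and use that $|\psi|$ decreases. This gives $|W|\le C_1h\,r|\psi|w$, that is,
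\[
\Bigl|\Bigl(\log\frac{|\psi|}{w}\Bigr)'\Bigr|\le C_1h\quad\text{on } I .
\]
For fixed $R>0$, it follows that $\psi=\kappa\,(1+\cO(h))\,w$ on $[M\sqrt h,R]$, where $\kappa$ is the value of $\psi/w$ at $M\sqrt h$. Finally, restrict the estimate $\|\psi-w\|=\cO(h)$ to $[M\sqrt h,2M\sqrt h]$. By \eqref{eq:norm}, we get $|\kappa-1|=\cO(h)(1+|\kappa|)$, and so $\kappa=1+\cO(h)$.
\end{proof}

\subsection{The tunneling scale}

The interaction between the wells will be measured by
\[
J:=h^2c^2K_0(kL)>0 .
\]
By \eqref{eq:ext} and \eqref{eq:Kas},
\[
J=h^2\psi(L/2)^2\,\frac{K_0(kL)}{K_\nu(kL/2)^2}
=h^2\psi(L/2)^2\sqrt{\frac{kL}{2\pi}}\,\bigl(1+\cO(h)\bigr).
\]
Theorem~\ref{thm:sw}, used at the single point $r=L/2$, now yields
\begin{equation}\label{eq:J}
2J=C(L,v,\nu)\bigl(1+\cO(h)\bigr)\,h^{\frac12-\nu}\,\ee^{-S/h}.
\end{equation}
The Bessel asymptotics also show that $J$ is comparable to $h^{5/2}c^2\ee^{-kL}$, and that $r(\psi^2+h^2\psi'^2)=\cO(hc^2\ee^{-2kr})$ for $r\ge\sigma$. Hence, for $y\ge0$,
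\begin{equation}\label{eq:tail}
\int_{L/2+y}^\infty(\psi^2+h^2\psi'^2)\,r\dd r=\cO\bigl(h^{-1/2}\ee^{-2ky}J\bigr).
\end{equation}

\section{Quasi-modes for the double well operator}\label{sec:qm}

Let $\nu\in[0,\frac32]$ be such that the set
\[
\cM=\{\gamma\in\Z-\alpha/h\colon|\gamma|=\nu\}
\]
is not empty, and let $n\in\{1,2\}$ be its cardinality. We keep the notation $\lambda,\psi,c,k,J$ of Section~\ref{sec:radial}. For Theorem~\ref{thm:main}, only the case $\nu=e_0$, $n=1$ is needed.

\subsection{Symmetry and gauge}

We write $\tilde u(\xv)=u(-\xv)$. Since $V$ is even and $\Ab$ is odd, $\sH$ commutes with $u\mapsto\tilde u$.

Let $(r,\theta)$ be the polar coordinates centered at $\xv_\ell$, with $-\pi<\theta\le\pi$. The function $\tilde\theta$ is smooth on $\{x_1<L/2\}$, where $\nabla\tilde\theta=\Fb(\xv-\xv_r)$. The function
\[
G=\ee^{\ii\alpha(\theta+\tilde\theta)/h}
\]
is even and has modulus $1$. Away from the two half-lines $\{x_2=0,\ |x_1|\ge L/2\}$, the operator $\sH$ acts as $G(-h^2\Delta+V)G^{-1}$.

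\subsection{Construction of the quasi-modes}

Let $\varepsilon=(L-2\sigma)/4$. Fix $\chi\in C^\infty(\R;[0,1])$, equal to $1$ on $(-\infty,\varepsilon]$ and to $0$ on $[2\varepsilon,\infty)$. For $\gamma\in\cM$, put
\[
\phi_\gamma=(2\pi)^{-1/2}\psi(r)\,\ee^{\ii\gamma\theta},\qquad u_\gamma=\chi(x_1)\,G\,\phi_\gamma .
\]
Since $\gamma+\alpha/h\in\Z$, the function $u_\gamma$ is smooth across $\{\theta=\pi\}$. Approximating $\psi$ in form norm by elements of $C_c^\infty(\R_+)$ shows that $u_\gamma$ is in the form domain of $\sH$. On its support we have $V=v(r)$, so the equation for $\psi$ gives, away from the poles,
\begin{equation}\label{eq:res}
(\sH-\lambda)u_\gamma=-h^2G\,\bigl(\chi''\phi_\gamma+2\chi'\partial_1\phi_\gamma\bigr).
\end{equation}
The right side is square integrable, so $u_\gamma$ is in the domain of $\sH$. Our $2n$ quasi-modes are the functions $u_\gamma$ and $\tilde u_\gamma$, $\gamma\in\cM$.

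\subsection{Estimates}

\begin{lemma}\label{lem:qm}
The quasi-modes are orthonormal up to $\cO(h^\infty)$. Moreover, for $\gamma,\gamma'\in\cM$,
\[
\|(\sH-\lambda)u_\gamma\|^2+\bigl|\langle(\sH-\lambda)u_\gamma,u_{\gamma'}\rangle\bigr|=\cO(h^\infty)J .
\]
\end{lemma}

\begin{proof}
The functions $G\phi_\gamma$ are orthonormal, and $u_\gamma=G\phi_\gamma$ on $\{x_1<0\}$. On $\{x_1>0\}$, both $u_\gamma$ and $G\phi_\gamma$ have norm $\cO(h^\infty)$, by \eqref{eq:J} and \eqref{eq:tail} with $y=0$. This proves the first assertion. The right side of \eqref{eq:res} is supported in $\{r\ge L/2+\varepsilon\}$, so the second follows from \eqref{eq:tail} with $y=\varepsilon$.
\end{proof}

\section{Interaction between the wells and the eigenvalue splitting}\label{sec:int}

\subsection{An exact formula}

\begin{lemma}\label{lem:int}
For $\gamma,\gamma'\in\cM$,
\[
\langle(\sH-\lambda)u_\gamma,\tilde u_{\gamma'}\rangle=-h^2c^2K_{\gamma-\gamma'}(kL).
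\]
\end{lemma}

\begin{proof}
Since $G$ is even and $\chi(-x_1)=1$ for $x_1\ge0$, formula \eqref{eq:res} shows that the left side equals
\begin{equation}\label{eq:strip}
-h^2\int_{\{\varepsilon<x_1<2\varepsilon\}}\bigl(\chi''\phi_\gamma+2\chi'\partial_1\phi_\gamma\bigr)\,\overline{\tilde\phi_{\gamma'}}\dd\xv .
\end{equation}
For $|x_1|\le2\varepsilon$ we have $r\cos\theta=L/2+x_1\ge\sigma$. In particular \eqref{eq:ext} applies, and $|\theta|<\pi/2$. The integrand in \eqref{eq:Kint} is entire and decays rapidly in $\{|\operatorname{Im}t|\le|\theta|\}$, so we may replace $t$ by $t-\ii\theta$. This gives
\[
\phi_\gamma(\xv)=\frac{c}{2\sqrt{2\pi}}\int_\R\ee^{-k(L/2+x_1)\cosh t+\ii kx_2\sinh t+\gamma t}\dd t .
\]
Put $\xi=k\sinh t$ and $s=k\cosh t$, so that $\mathrm d\xi=s\dd t$. The unitary Fourier transforms of $\phi_\gamma$ and $\tilde\phi_{\gamma'}$ with respect to $x_2$, at frequency $\xi$, are then
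\[
\frac c{2s}\,\ee^{-s(L/2+x_1)+\gamma t}\qquad\text{and}\qquad\frac c{2s}\,\ee^{-s(L/2-x_1)-\gamma't}.
\]
They are real, and their product does not depend on $x_1$. Since $\int_\varepsilon^{2\varepsilon}(\chi''-2s\chi')\dd x_1=2s$, Parseval's formula turns \eqref{eq:strip} into
\[
-h^2\int_\R\frac{c^2}{4s^2}\,\ee^{-sL+(\gamma-\gamma')t}\,2s\dd\xi
=-\frac{h^2c^2}2\int_\R\ee^{-kL\cosh t+(\gamma-\gamma')t}\dd t .
\]
We conclude by \eqref{eq:Kint}.
\end{proof}

\subsection{The interaction matrix}

Lemma~\ref{lem:int} leads to the real symmetric matrix of size $2n$
\[
\sU=-\begin{pmatrix}0&\sB\\ \sB&0\end{pmatrix},\qquad
\sB=\bigl(h^2c^2K_{\gamma-\gamma'}(kL)\bigr)_{\gamma,\gamma'\in\cM}.
\]
By \eqref{eq:Kas}, its entries are $\cO(J)$.

\begin{proposition}\label{prop:red}
Fix $g>0$, and suppose that the spectral projection $\Pi$ of $\sH$ on $(\lambda-gh,\lambda+gh)$ has rank at most $2n$. Then, for small $h$, its rank is $2n$, and the eigenvalues of $\sH$ in this interval are
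\[
\lambda+\lambda_j(\sU)+\cO(h^\infty)J,\qquad 1\le j\le2n .
\]
\end{proposition}

\begin{proof}
For $z\in\mathbb C^{2n}$, let $u$ be the linear combination of the quasi-modes with coefficients $z$. By Lemmas~\ref{lem:qm} and~\ref{lem:int} and the symmetry of $\sH$,
\begin{equation}\label{eq:forms}
\begin{aligned}
\|u\|^2&=\bigl(1+\cO(h^\infty)\bigr)|z|^2,\\
\langle(\sH-\lambda)u,u\rangle&=\langle\sU z,z\rangle+\cO(h^\infty)J|z|^2,
\end{aligned}
\end{equation}
and $\|(\sH-\lambda)u\|^2=\cO(h^\infty)J|z|^2$. By the spectral theorem, $u^\perp=u-\Pi u$ satisfies
\[
\|u^\perp\|^2\le\frac{\|(\sH-\lambda)u\|^2}{(gh)^2},\qquad
\bigl|\langle(\sH-\lambda)u^\perp,u^\perp\rangle\bigr|\le\frac{\|(\sH-\lambda)u\|^2}{gh}.
\]
Hence \eqref{eq:forms} still holds with $\Pi u$ in place of $u$. The map $z\mapsto\Pi u$ is therefore injective, and by the assumption on the rank it is a bijection onto the range of $\Pi$. Under this bijection, the Rayleigh quotients of $\sU$ and $\sH-\lambda$ differ by $\cO(h^\infty)J$. The min-max principle finishes the proof.
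\end{proof}

\subsection{The splitting for non half-integer flux}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e_0\le\delta_0<\frac12$, and take $\nu=e_0$ and $g=\omega(1-2\delta_0)$. Then $n=1$, and the eigenvalues of $\sU$ are $\pm J$. By Lemma~\ref{lem:gap} and \eqref{eq:L2}, $\lambda_3(\sH)\ge\lambda+gh$. So Proposition~\ref{prop:red} applies, and the two eigenvalues that it provides are $\lambda_1(\sH)$ and $\lambda_2(\sH)$. Thus
\[
\lambda_2(\sH)-\lambda_1(\sH)=2J\bigl(1+\cO(h^\infty)\bigr),
\]
and \eqref{eq:J} gives the result. All the remainders are bounded in terms of $v$, $L$ and $\delta_0$ only.
\end{proof}

\begin{proof}[Proof of \eqref{eq:excited}]
Take $\nu=1-e_0$ and $g=\omega\min(2e_0,1-2e_0)$, so that again $n=1$. The interval $(\lambda-gh,\lambda+gh)$ lies above $\lambda_2(\sH)=E(e_0)+\cO(h^2)$, and it lies below $\lambda_5(\sH)$ by Lemma~\ref{lem:gap}. Proposition~\ref{prop:red} therefore gives $\lambda_4(\sH)-\lambda_3(\sH)=2J(1+\cO(h^\infty))$, and we use \eqref{eq:J}.
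\end{proof}

\section{The case of half-integer flux}\label{sec:half}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Take $\nu=\frac12$ and $g=\omega$. Then $\cM=\{-\frac12,\frac12\}$ and, by \eqref{eq:Kas},
\[
\sB=\begin{pmatrix}J&\hat J\\ \hat J&J\end{pmatrix},\qquad
\hat J=h^2c^2K_1(kL)=J\Bigl(1+\frac1{2kL}+\cO(h^2)\Bigr).
\]
The eigenvalues of $\sU$ are
\[
-\hat J-J<-\hat J+J<\hat J-J<\hat J+J,
\]
with consecutive differences $2J$, $2(\hat J-J)$ and $2J$. Lemma~\ref{lem:gap} gives $\lambda_5(\sH)\ge E(\frac32)-o(h)\ge\lambda+gh$, so Proposition~\ref{prop:red} describes the four lowest eigenvalues of $\sH$. Together with \eqref{eq:J} and the value of $k$ in \eqref{eq:ext}, this proves the first three formulas. It also shows that $\lambda_4(\sH)=E(\frac12)+\cO(h^2)$.

Finally, Lemma~\ref{lem:qm} with $\nu=\frac32$ shows that $\sH$ has spectrum within $\cO(h^2)$ of $E(\frac32)=E(\frac12)+2\omega h$. This part of the spectrum lies above $\lambda_4(\sH)$, so $\lambda_5(\sH)\le E(\frac32)+\cO(h^2)$. The last formula follows.
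\end{proof}

\end{document}
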